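\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\PCob}{{\underline\Omega}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\bl}{\mathrm{Bl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
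\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\title{Flat cycles and cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Annala proved that two presentations of bivariant algebraic cobordism by projective quasi-smooth derived schemes agree over every Noetherian ring of finite Krull dimension. We show that on smooth morphisms, and hence for the cobordism ring of an arbitrary quasi-projective derived scheme $X$, both agree with a much smaller presentation. Its cycles and cobordisms are flat or quasi-finite, and its only relations identify the two ends of a family over $\Pb^1$. For example, $\Omega^0(X)$ is the Grothendieck group of finite flat lci covers of $X$ modulo finite flat lci covers of $\Pb^1 \times X$. The result is integral and involves no sheafification. The main step is a moving lemma for quasi-smooth cycles over a singular or derived base. An example shows that the presentation fails for general flat lci morphisms.
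\end{abstract}

\tableofcontents

\section{Introduction}

In topology, a cobordism class is represented by a proper map, and two maps define the same class when they are the ends of a one-parameter family. Algebraic cobordism has needed more elaborate definitions. Over a field of characteristic 0, Levine and Morel \cite{LM} use smooth varieties as generators and impose a formal group law. Levine and Pandharipande \cite{LP} replace the formal group law by double point relations. Lowrey and Schürg \cite{LS} enlarge the set of generators to all quasi-smooth derived schemes, which makes pullbacks easy to define.

The last idea led to three bivariant theories on quasi-projective derived schemes over a Noetherian ring $A$ of finite Krull dimension. The derived algebraic cobordism $d\Omega^*_A$ of \cite{An1, An2} extends the theory of Lowrey--Schürg. The universal precobordism $\PCob^*_A$ of Annala--Yokura \cite{AY} is defined by derived double point relations. The algebraic cobordism $\Omega^*_A$ is the quotient of $\PCob^*_A$ by the snc relations. The first main theorem of \cite{An1} is an isomorphism
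$$\eta: \Omega^*_A \xrightarrow{\cong} d\Omega^*_A.$$
It simplifies the relations, but on both sides the generators are arbitrary projective quasi-smooth cycles. Their fibres can have any dimension, and they are derived schemes even when the base is classical.

There is evidence that fewer generators should suffice. Over a perfect field, Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHKSY} describe the motivic spaces representing $\MGL$ in non-negative weights by \emph{finite} quasi-smooth morphisms. Their description requires sheafification, and they ask for a global one that is valid in all weights. For smooth projective varieties in characteristic 0, Kollár and Voisin \cite{KV} show that flat pushforwards of intersections of divisors generate the Chow groups, and Huang \cite{Hu} proves the same for algebraic cobordism. Over fields and certain discrete valuation rings, classical cycles generate algebraic bordism once the residual characteristic exponent is inverted \cite{An5}. These three generation theorems do not describe the relations among the generators. For algebraic cycles on smooth varieties, the model for such a description is the duality theorem of Friedlander--Lawson and Friedlander--Voevodsky \cite{FL, FV}, which makes both cycles and equivalences equidimensional. We prove its analogue for cobordism groups, with no smoothness assumption on the base.

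\subsection{Summary of results}

Call a quasi-smooth morphism of relative virtual dimension $d$ \emph{equidimensional} if all its fibres have dimension at most $\max(d,0)$. No smaller bound is possible for a nonempty fibre. The condition means that the morphism is flat if $d \geq 0$, and quasi-finite if $d \leq 0$.

We write $\Omega^*_\fib(X \to Y)$ for the group of projective morphisms $V \to X$ with $V$ quasi-smooth over $Y$, modulo the relations $[W_0] = [W_\infty]$ for families $W$ over $\Pb^1$. The group $\Omega^*_\eq(X \to Y)$ is defined in the same way, except that $V \to Y$ and $W \to \Pb^1 \times Y$ must be equidimensional. Precise definitions are given in Section \ref{TheoriesSect}.

\begin{thm}\label{MainThm}
Let $A$ be a Noetherian ring of finite Krull dimension, and let $X \to Y$ be a morphism of quasi-projective derived $A$-schemes. Suppose that it is smooth, or that it is a flat morphism between regular schemes. Then all the natural maps
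$$\Omega^*_\eq \to \Omega^*_\fib \to \PCob^*_A \to \Omega^*_A \xrightarrow{\eta} d\Omega^*_A$$
are isomorphisms on $X \to Y$. This remains true if the cycles and cobordisms defining $\Omega^*_\eq$ are also required to be equidimensional over $X$ and $\Pb^1 \times X$ respectively.
\end{thm}

\noindent The last isomorphism is \cite{An1} Theorem 1.1. The main content of our theorem is the first one, and it is the only one for which the hypothesis on $X \to Y$ is used. Since identity morphisms are smooth, the theorem applies to the cobordism ring of every $X$, however singular.

\begin{cor}\label{MainCor}
Let $X$ be a quasi-projective derived $A$-scheme.
\begin{enumerate}
\item For $d \geq 0$, the group $d\Omega^{-d}_A(X)$ is generated by flat projective quasi-smooth morphisms $V \to X$ of relative dimension $d$. Two of them, $V$ and $V'$, have the same class if and only if, for some third one $T$, the cycles $V \sqcup T$ and $V' \sqcup T$ are the fibres over $0$ and $\infty$ of a flat projective quasi-smooth morphism $W \to \Pb^1 \times X$.
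\item For $d \leq 0$, the same holds with ``finite'' in place of ``flat projective'', where $d$ is now the relative virtual dimension.
\end{enumerate}
\end{cor}

\noindent If $X$ is classical, the first part mentions only classical schemes and flat lci morphisms. If $X$ is smooth over a field of characteristic 0, the groups in question are those of Levine--Morel \cite{LS, An1}, and therefore equal $\MGL^{2*,*}(X)$ \cite{Le}. In this case the corollary gives the global description asked for in \cite{EHKSY}, at the level of connected components. Buchanan \cite{Bu} has recently reported a comparison of Annala's cobordism with $\MGL$ for smooth quasi-projective schemes over all perfect fields. We do not use that result.

The first isomorphism of Theorem \ref{MainThm} comes from the following moving theorem.

\begin{thm}\label{MovingThm}
Let $X \to Y_1, \dots, X \to Y_m$ be flat quasi-smooth morphisms of quasi-projective derived $A$-schemes. Then the group $\Omega^*_\fib(X)$ is unchanged if one uses only those cycles that are equidimensional over every $Y_i$, and only those cobordisms that are equidimensional over every $\Pb^1 \times Y_i$.
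\end{thm}

\noindent The proof has three steps. First we write a cycle $V$ as the vanishing locus of a section of a vector bundle on a \emph{flat} projective quasi-smooth $X$-scheme (Proposition \ref{ChartProp}). This bundle may be too negative for the section to move. We therefore enlarge the ambient space so that it carries a line bundle which is trivial on $V$ and separates points elsewhere. Twisting by it adds an equidimensional component to $V$, and the union can be moved (Proposition \ref{MoveProp}). Finally, the move never makes a fibre worse, and this lets us move the relations as well.

One might hope that Theorem \ref{MainThm} holds for all $X \to Y$, or at least for all flat lci morphisms. It does not.

\begin{prop}\label{ExampleProp}
There is a finite flat lci morphism $X \to \Ab^3_\Cb$ of degree two for which $\Omega^0_\eq(X \to \Ab^3_\Cb) \to d\Omega^0_\Cb(X \to \Ab^3_\Cb)$ is not surjective.
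\end{prop}

\noindent We do not settle whether the theorem holds when $Y$ is the spectrum of a field and $X$ is singular.

\subsection{Structure of the article}

Section \ref{BackgroundSect} contains the definitions and the facts we need from derived algebraic geometry. Theorem \ref{MovingThm} is proved in Section \ref{MovingSect}. In Section \ref{ComparisonSect} we verify the double point and snc relations in $\Omega^*_\fib$, and deduce Theorem \ref{MainThm} and Corollary \ref{MainCor}. The counterexample is given in Section \ref{ExampleSect}.

\subsection*{Conventions}

The ring $A$ is Noetherian of finite Krull dimension, and $\Cc_A$ is the $\infty$-category of Noetherian quasi-projective derived $A$-schemes. Fibre products are derived, and $Z(s)$ is the derived vanishing locus of a section $s$. The dimension of a derived scheme is that of its underlying space, with $\dim \emptyset = -\infty$. \emph{Syntomic} means flat and quasi-smooth. The bundle $\Pb(E)$ parametrizes lines in $E$, and we omit pullbacks of bundles from the notation. The sections $t_0$ and $t_\infty$ of $\Oc_{\Pb^1}(1)$ are the coordinates vanishing at $0$ and $\infty$. We put $d^+ := \max(d,0)$.

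\section{Background on cobordism cycles}\label{BackgroundSect}

Here we define the theories to be compared and collect some standard tools. For the bivariant formalism we refer to \cite{An1} Section 2.

\subsection{The cobordism theories}\label{TheoriesSect}

\begin{defn}
Let $X \to Y$ be a morphism in $\Cc_A$. A \emph{cycle} of dimension $d$ is a projective morphism $V \to X$ such that $V \to Y$ is quasi-smooth of relative virtual dimension $d$. A \emph{cobordism} is a cycle $W$ for $\Pb^1 \times X \to \Pb^1 \times Y$. Its fibres $W_0$ and $W_\infty$ are cycles for $X \to Y$.

We define $\Omega^{-d}_\fib(X \to Y)$ as the group completion of the monoid of equivalence classes of cycles of dimension $d$ under disjoint union, modulo the relations $[W_0] = [W_\infty]$. The group $\Omega^{-d}_\eq(X \to Y)$ is defined likewise from cycles equidimensional over $Y$ and cobordisms equidimensional over $\Pb^1 \times Y$.
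\end{defn}

Cobordisms are stable under pushforward, pullback and product with cycles. Hence $\Omega^*_\fib$ is a stably oriented commutative bivariant theory. As usual, $\Omega^*_\fib(X)$ is its value on the identity of $X$, and $f_!$ denotes Gysin pushforward. We write $\theta(V/Y)$ for the orientation of a quasi-smooth morphism $V \to Y$.

\begin{lem}\label{FlatLem}
A quasi-smooth morphism $V \to Y$ of relative virtual dimension $d$ is flat if and only if its fibres have dimension at most $d$.
\end{lem}
\begin{proof}
Both conditions can be tested after base change to the truncation of $Y$. Locally $V$ is then cut out by $n-d$ functions on an open subset of $\Ab^n_Y$. The bound on the dimension says that these form a regular sequence on each fibre. This holds if and only if their Koszul complex is discrete and flat over $Y$, by \cite{EGA} IV 11.3.8.
\end{proof}

We recall the remaining theories from \cite{An1} Section 3.2. The universal precobordism $\PCob^*_A$ has the same generators as $\Omega^*_\fib$. Its relations are the \emph{double point relations}
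\begin{equation}\label{DPEq}
[W_0] = [D_1] + [D_2] - [\Pb_{D_1 \cap D_2}(\Oc(D_1) \oplus \Oc)],
\end{equation}
where $W$ is a cobordism and $W_\infty$ is the sum of the virtual Cartier divisors $D_1$ and $D_2$ on $W$. Taking $D_2$ empty gives a surjection $\Omega^*_\fib \to \PCob^*_A$. In $\PCob^*_A$ the classes $c_1(L) = [Z(s)]$ are independent of the section $s$ and nilpotent, and there is a formal group law $F$ over $\PCob^*_A(\Spec(A))$ with $c_1(L \otimes M) = F(c_1(L), c_1(M))$ (\cite{An3} Theorem 3.4).

Let $D = n_1 D_1 + \cdots + n_r D_r$ be an snc divisor on a smooth $A$-scheme $W$. This means that the intersections $\iota^I: D_I = \bigcap_{i \in I} D_i \hookrightarrow D$ are smooth over $A$ of the expected dimension. For a nonconstant monomial $\prod_{i \in I} x_i^{a_i}$ with all $a_i > 0$, put
\begin{equation}\label{ThetaEq}
\Theta\Big(\prod_{i \in I} x_i^{a_i}\Big) := \iota^I_*\Big(\prod_{i \in I} c_1(\Oc(D_i))^{a_i - 1} \bullet \theta(D_I/W)\Big) \in \PCob^*_A(D \to W).
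\end{equation}
By nilpotence, $\Theta$ extends linearly to power series without constant term. The theory $\Omega^*_A$ is the quotient of $\PCob^*_A$ by the bivariant ideal generated by the \emph{snc relations}
\begin{equation}\label{SNCEq}
\theta(D/A) = \Theta\big([n_1]_F x_1 +_F \cdots +_F [n_r]_F x_r\big) \bullet \theta(W/A).
\end{equation}
Of $d\Omega^*_A$ we need only the fact that $\eta: \Omega^*_A \to d\Omega^*_A$ is an orientation preserving isomorphism (\cite{An1} Theorem 1.1).

\subsection{Ample line bundles, blow ups and gluing}

Ampleness of a line bundle is a condition on the truncation. On an object of $\Cc_A$, a vector bundle becomes globally generated after twisting by any large power of an ample line bundle. A proper morphism from a Noetherian derived scheme to an object of $\Cc_A$ is projective if it has a relatively ample line bundle. For these facts see \cite{An4} and \cite{An6} Chapter 3.

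Let $T \hookrightarrow P$ be a quasi-smooth closed embedding in $\Cc_A$, with normal bundle $N$. The derived blow up $\bl_T(P) \to P$ is projective and quasi-smooth of relative virtual dimension $0$, and it is an equivalence away from $T$. Its exceptional divisor is a virtual Cartier divisor $D \simeq \Pb_T(N)$, and $\Oc(-D)$ restricts to $\Oc(1)$ on $D$. See \cite{KR} Theorem 4.1.5 and \cite{An1} Appendix B.1.

\begin{defn}
Consider cycles and cobordisms for the identity of $X$. A \emph{chain} from $V$ to $V'$ is a sequence of cobordisms $W^1, \dots, W^n$ together with equivalences
$$V \simeq W^1_0, \qquad W^i_\infty \simeq W^{i+1}_0, \qquad W^n_\infty \simeq V'$$
over $X$. A \emph{polarization} of a cycle is a line bundle that is ample relative to $X$. A \emph{polarization} of a chain consists of line bundles on the $W^i$, ample relative to $\Pb^1 \times X$, whose restrictions to $W^i_\infty \simeq W^{i+1}_0$ are equivalent.
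\end{defn}

The polarization is what makes the total space of a chain projective.

\begin{lem}\label{GlueLem}
Let $W^1, \dots, W^n$ be a polarized chain. Let $C$ be the projective curve over $\Zb$ obtained from $n$ copies of $\Pb^1$ by gluing $\infty$ in each copy to $0$ in the next. Then there is a projective quasi-smooth morphism $W \to C \times X$ whose restriction to the $i$th copy is $W^i$.
\end{lem}
\begin{proof}
Let $W$ be the pushout of the $W^i$ along the closed embeddings of their common fibres. Connective modules satisfy patching for such pushouts (\cite{Lu} Theorem 16.2.0.2). Hence $W$ restricts to $W^i$ over the $i$th copy, and the line bundles glue to a line bundle on $W$. The Mayer--Vietoris sequence for $\Oc_W$ shows that $W$ is Noetherian and of finite type over $C \times X$. It is proper, because it is a finite union of closed subschemes that are proper.

The relative cotangent complex is almost perfect, so its Tor-amplitude can be tested at residue fields, and therefore on the $W^i$. Thus $W \to C \times X$ is quasi-smooth. The glued line bundle is ample on every fibre, hence relatively ample (\cite{EGA} III 4.7.1).
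\end{proof}

\section{Proof of Theorem \ref{MovingThm}}\label{MovingSect}

In this section a \emph{cycle on $X$} is a projective quasi-smooth morphism $V \to X$ of constant relative virtual dimension. Sections \ref{ChartSect} and \ref{GeneralSect} contain preparations, Section \ref{MoveSect} contains the moving lemma, and Section \ref{ProofMoveSect} finishes the proof.

\subsection{Construction of flat charts}\label{ChartSect}

\begin{defn}
A \emph{chart} for a cycle $V$ on $X$ consists of a cycle $B$ on $X$, a vector bundle $E$ on $B$, a section $s$ of $E$, and an equivalence $V \simeq Z(s)$ over $X$. The chart is \emph{flat} if $B \to X$ is flat. The \emph{excess} of a cycle $B$ of relative virtual dimension $n$ is
$$\epsilon(B) := \max_{x \in X} \dim B_x - n.$$
\end{defn}

By Lemma \ref{FlatLem}, $B \to X$ is flat exactly when $\epsilon(B) \leq 0$. We will lower the excess of a chart one step at a time. Blow ups are also used by Kollár and Voisin \cite{KV} to turn subvarieties of smooth varieties into vanishing loci. The first lemma is a derived form of the Serre construction.

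\begin{lem}\label{SerreLem}
Let $t$ be a section of a line bundle $L$ on $P$, and let $D = Z(t)$. Let $E'$ be a vector bundle on $P$, and let $\tau$ be a section of $E'\vert_D$. Then there is a vector bundle $E$ on $P$ with a section $\sigma$ such that $Z(\sigma) \simeq Z(\tau)$ over $P$.
\end{lem}
\begin{proof}
Consider pairs consisting of an extension $E' \to E \to L$ and a lift $\sigma$ of $t$ to $E$. On $D$, the tautological nullhomotopy of $t$ turns $\sigma$ into a section of $E'\vert_D$, and the vanishing locus of this section is $Z(\sigma)$. It is enough to show that every section of $E'\vert_D$ arises in this way.

Such a pair is a map $L \to E'[1]$ together with a nullhomotopy of its composition with $t$. In other words, it is a map $\mathcal{K} \to E'[1]$, where $\mathcal{K}$ is the cofibre of $t: \Oc \to L$. The tautological nullhomotopy gives a map $\Oc_D[1] \to \mathcal{K}\vert_D$. Up to sign and shift, the section attached to the pair is the composition $\Oc_D[1] \to \mathcal{K}\vert_D \to E'\vert_D[1]$. So our assignment is obtained by taking global sections of a map
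$$\mathcal{K}^\vee[1] \otimes E' \to \Oc_D \otimes E'.$$
Here $\mathcal{K}^\vee[1]$ is the cofibre of $t^\vee: L^\vee \to \Oc$, and it maps to $\Oc_D$ by the unit and the tautological nullhomotopy. This is the Koszul presentation of $\Oc_D$, so the map is an equivalence.
\end{proof}

\begin{lem}\label{ExcessLem}
Let $T \hookrightarrow P$ be a quasi-smooth closed embedding of cycles on $X$, with normal bundle $N$. Then $P' := \bl_{\{0\} \times T}(\Pb^1 \times P)$ is a cycle on $X$ with exceptional divisor $\Pb_T(N \oplus \Oc)$, and
$$\epsilon(P') \leq \max\big(\epsilon(P),\ \epsilon(T) - 1\big).$$
\end{lem}
\begin{proof}
If $P$ has relative virtual dimension $n$, then $P'$ has relative virtual dimension $n+1$. The complement of the exceptional divisor is open in $\Pb^1 \times P$, so its fibres have dimension at most $n + 1 + \epsilon(P)$. The fibres of the exceptional divisor have dimension at most $n + \epsilon(T)$.
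\end{proof}

\begin{prop}\label{ChartProp}
Every cycle $V$ on $X$ has a flat chart $(B,E,s)$. The chart can be chosen so that finitely many given line bundles on $V$ extend to $B$.
\end{prop}
\begin{proof}
The triple $(V,0,0)$ is a chart to which the line bundles extend. Suppose that $(B,E,s)$ is any such chart, and that $\epsilon := \epsilon(B) > 0$. It suffices to construct another one of excess at most $\epsilon - 1$.

Choose a closed embedding $B \hookrightarrow \Pb^n \times X$, with normal bundle $N_0$. Every vector bundle on $B$ is globally generated after a twist. Hence there is a morphism from $B$ to a product $\Gr$ of Grassmannians over $\Zb$ such that $E$, $N_0$ and the given line bundles are all pulled back from $\Gr$. We use the same letters for the bundles on $\Gr$. Put $P := \Gr \times \Pb^n \times X$. The normal bundle $N$ of the closed embedding $B \hookrightarrow P$ is an extension
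$$T_\Gr \to N \to N_0,$$
where $T_\Gr$ is the tangent bundle. The outer terms extend to $P$, but $N$ need not. For this reason we blow up twice.

Let $P' := \bl_{\{0\} \times B}(\Pb^1 \times P)$, with exceptional divisor $D = \Pb_B(N \oplus \Oc)$, and let
$$T := \Pb_B(T_\Gr \oplus \Oc) \hookrightarrow D.$$
Then $\epsilon(T) = \epsilon$, and $\epsilon(P') \leq \epsilon - 1$ by Lemma \ref{ExcessLem}. The subscheme $T$ is the vanishing locus on $D$ of a section of $N_0(1)$, and this bundle is the restriction of $N_0(-D)$. By Lemma \ref{SerreLem}, $T$ is the vanishing locus of a section of a vector bundle $E_1$ on $P'$. In particular, its normal bundle in $P'$ is $E_1\vert_T$. Inside $T$, the tautological section of $T_\Gr(1)$ cuts out $B = \Pb_B(\Oc)$, and the pullback of $s$ then cuts out $V$. So $V$ is the vanishing locus on $T$ of a section of $E_2\vert_T$, where $E_2 := T_\Gr(-D) \oplus E$ is a bundle on $P'$.

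Now let $P'' := \bl_{\{0\} \times T}(\Pb^1 \times P')$, with exceptional divisor $D' = \Pb_T(E_1 \oplus \Oc)$. Lemma \ref{ExcessLem} gives $\epsilon(P'') \leq \epsilon - 1$. Inside $D'$, the tautological section of $E_1(1)$ cuts out $T$, and the pullback of our section of $E_2\vert_T$ then cuts out $V$. The bundle $E_1(1) \oplus E_2$ is the restriction of the bundle $E_1(-D') \oplus E_2$ on $P''$. By Lemma \ref{SerreLem}, $V$ has a chart with ambient space $P''$. The line bundles extend to $P''$ because they come from $\Gr$.
\end{proof}

\subsection{Choosing general sections}\label{GeneralSect}

We will need a section whose vanishing locus has the expected dimension in all fibres at once. The following dimension count shows that the bad sections have large codimension.

\begin{lem}\label{BadLocusLem}
Let $U \to S$ be a morphism of classical $A$-schemes of finite type, with fibres of dimension at most $d + r$. Let $\psi_0, \psi_1, \dots, \psi_N$ be sections of a vector bundle $E$ of rank $r$ on $U$. Suppose that $\psi_1, \dots, \psi_N$ span $\bigoplus_j E(u_j)$ for any $q$ distinct points $u_1, \dots, u_q$ of any geometric fibre of $U \to S$.

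Then there is a closed subset $\Delta \subset \Ab^N_A$ with
$$\dim \Delta \leq N - q + \dim S + \dim A$$
such that the fibres of $Z(\psi_0 + \sum \lambda_i \psi_i) \to \Ab^N \times S$ have dimension at most $d^+$ at all points that do not lie over $\Delta$.
\end{lem}
\begin{proof}
Let $\Delta' \subset \Ab^N \times S$ be the constructible set of points where the fibre has dimension greater than $d^+$. Fix a geometric point $\bar s$ of $S$. Consider the tuples $(\lambda, u_1, \dots, u_q)$ in which the $u_j \in U_{\bar s}$ are distinct zeros of $\psi_0 + \sum \lambda_i \psi_i$. For fixed $u_j$, the possible $\lambda$ form an affine subspace of codimension $qr$. So the space of tuples has dimension at most
$$q(d+r) + N - qr = N + qd.$$
For $\lambda \in \Delta'_{\bar s}$, the zero set has positive dimension at least $d+1$, so the tuples over $\lambda$ form a space of dimension at least $q(d+1)$. Therefore $\dim \Delta'_{\bar s} \leq N - q$.

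Let $\Delta$ be the closure of the image of $\Delta'$ in $\Ab^N_A$. The image is constructible, so it contains the generic points of $\Delta$. Each of them therefore has transcendence degree at most $N - q + \dim S$ over the corresponding residue field of $A$. The bound now follows from the dimension inequality (\cite{EGA} IV 5.6.5).
\end{proof}

There may be no $A$-point outside $\Delta$. We use the familiar remedy of finite extensions of coprime degrees. Call a closed subscheme $\Lambda \subset \Ab^N_\Zb$ a \emph{grid} if it is defined by equations $f_1(\lambda_1) = \dots = f_N(\lambda_N) = 0$, where the $f_i$ are monic integer polynomials. A grid is finite and syntomic over $\Zb$.

\begin{lem}\label{GridLem}
\leavevmode
\begin{enumerate}
\item Let $\Delta \subset \Ab^N_A$ be closed with $\dim \Delta < N$, and let $\ell$ be a prime. Then there is a grid $\Lambda$, of degree a power of $\ell$, such that $\Lambda_A$ does not meet $\Delta$.
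\item A grid of degree $n$ is joined to the disjoint union of $n$ copies of $\Spec(\Zb)$ by a chain of cobordisms that are finite and syntomic over $\Pb^1_\Zb$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c_1, \dots, c_k$ be elements of possibly different fields. We claim that in every large degree $n$ there is a monic $f \in \Zb[x]$ vanishing at none of them. Choose a monic $g \in \Zb[x]$ that vanishes at those $c_i$ which are algebraic over a finite field, and let $p$ be the product of their characteristics. For $n > \deg g$ and $j \in \Zb$, the polynomial
$$f = x^{n - \deg g} g + 1 + jp$$
vanishes at no $c_i$ of positive characteristic. Each $c_i$ of characteristic 0 excludes at most one value of $j$, which proves the claim.

Now choose $f_1, \dots, f_N$ in turn, of degrees powers of $\ell$, so that $f_i(\lambda_i)$ vanishes at no generic point of $\Delta \cap \{f_1 = \dots = f_{i-1} = 0\}$. The dimension drops at each step, so the last intersection is empty. This proves the first part.

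Two monic polynomials $x^n + \sum a_i x^{n-i}$ and $x^n + \sum b_i x^{n-i}$ are joined by the divisor
$$x^n + \sum_{i=1}^n (a_i t_\infty^i + b_i t_0^i) x^{n-i} = 0$$
in the total space of $\Oc_{\Pb^1}(1)$. Taking the second polynomial to be $x^{n-1}(x-1)$ splits off one copy of $\Spec(\Zb)$. The second part follows by induction on $n$, one variable at a time.
\end{proof}

\subsection{The moving lemma}\label{MoveSect}

For the rest of Section \ref{MovingSect}, let $X$ be connected and fix syntomic morphisms $X \to Y_i$ as in Theorem \ref{MovingThm}. Fix also the relative virtual dimension of the cycles to be moved. The letter $Y$ stands for any one of the $Y_i$, and $d$ is the relative virtual dimension of these cycles over $Y$. A cycle is \emph{good} if it is equidimensional over every $Y$, and a cobordism is \emph{good} if it is equidimensional over every $\Pb^1 \times Y$.

The next construction is a compactified variant of Jouanolou's device, arranged so that $V$ is the only locus that is contracted.

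\begin{cons}\label{QCons}
Let $(B,E,s)$ be a flat chart for a cycle $V$. Choose an immersion $\Pb^1 \times B \hookrightarrow \Pb^n_A$, given by sections $h_i$ of a line bundle $H$. After replacing $H$ by a power, there is a surjection
$$(\alpha, \beta): G := (H^\vee)^{\oplus (r+1)} \to E \oplus \Oc_{\Pb^1}(1).$$
Let $K$ be the kernel of $\beta$, a vector bundle of rank $r$.

On $\Pb(G \oplus \Oc)$ write $\xi := \Oc(1)$. Let $v = (v_0, \dots, v_r)$ and $z$ be the tautological sections of $G \otimes \xi$ and $\xi$. Define
$$Q := Z\big(\alpha(v) - zs,\ \beta(v) - z t_0\big) \hookrightarrow \Pb(G \oplus \Oc),$$
and let $Q_0$ be the fibre of $Q \to \Pb^1$ over $0$.
\end{cons}

\begin{lem}\label{QLem}
\leavevmode
\begin{enumerate}
\item The morphism $Q \to \Pb^1 \times X$ is projective and syntomic, and $Q$ has relative dimension $d + r$ over $\Pb^1 \times Y$.
\item On $Q_0$, the section $v$ lifts to a section of $K \otimes \xi$ whose vanishing locus is $V$. The section $z$ trivializes $\xi$ on $V$, and $v$ vanishes nowhere on $Q \setminus V$.
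\item The sections $h_i v_j$ and $z$ of $\xi$ define a morphism $\rho: Q \to \Pb^M_A$. The set-theoretic preimage of $[0:\dots:0:1]$ is $V$, and $\rho$ is injective on the geometric points of $Q \setminus V$.
\end{enumerate}
\end{lem}
\begin{proof}
The equations of $Q$ come from a surjection $G \oplus \Oc \to E \oplus \Oc_{\Pb^1}(1)$. Thus $Q$ is the projective bundle of its kernel, which has relative dimension $r - \mathrm{rk}\, E$ over $\Pb^1 \times B$. Since $B \to Y$ is syntomic of relative dimension $d + \mathrm{rk}\, E$, the first claim follows.

Over $0$, the equation $\beta(v) = 0$ cuts out $\Pb_B(K \oplus \Oc)$, on which $v$ is the tautological section of $K \otimes \xi$. Its vanishing locus there is $\Pb_B(\Oc) = B$. On this locus $z$ trivializes $\xi$, and the remaining equation $\alpha(v) - zs$ becomes $-s$. So the vanishing locus of $v$ on $Q_0$ is $Z(s) \simeq V$. At any point of $Q$ where $v = 0$ we have $z \neq 0$, and hence $s = t_0 = 0$. This proves the second claim.

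The $h_i v_j$ and $z$ have no common zero, and the $h_i v_j$ vanish simultaneously exactly on $V$. At a point outside $V$, the matrix $(h_i v_j)$ has rank one. It determines the point $[h_0 : \dots : h_n]$, and hence the point of $\Pb^1 \times B$. The value of $\rho$ then determines $[v:z]$.
\end{proof}

\begin{prop}[Moving lemma]\label{MoveProp}
Let $V$ be a cycle on $X$, with polarizations $L_1$ and $L_2$. Then there are good cycles $V^+$ and $V^-$, and a chain from $V \sqcup V^-$ to $V^+$, with the following properties.
\begin{enumerate}
\item For every $Y$ and every point of $\Pb^1 \times Y$, with image $y \in Y$, the fibre of each cobordism in the chain has dimension at most $\max(d^+, \dim V_y)$.
\item For each $j \in \{1,2\}$, the chain has a polarization that restricts to $L_j$ on $V$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{ChartProp}, there is a flat chart to which $L_1$ and $L_2$ extend. We apply Construction \ref{QCons} to it.

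\emph{Step 1: a linear system with base locus $V$.} Fix an integer $q$ with $q > \dim A + \dim(\Pb^1 \times Y)$ for every $Y$. Choose $l \geq 2$ such that $K \otimes H^{l}$ is generated by finitely many sections $\kappa$, and put $k := l + q - 1$. Let $\phi_1, \dots, \phi_N$ be all the sections of $K \otimes \xi^k$ of the form
$$\kappa \cdot v_j^{\,l} \cdot w,$$
where $w$ is a monomial of degree $q-1$ in the coordinates of $\rho$. The sections $\kappa v_j^l$ generate $K \otimes \xi^l$ on $Q \setminus V$. Also, $q$ distinct points of a projective space impose independent conditions on forms of degree $q-1$. By Lemma \ref{QLem}, the $\phi_i$ therefore span the sum of the fibres of $K \otimes \xi^k$ at any $q$ distinct points of a geometric fibre of $Q \setminus V \to \Pb^1 \times Y$.

\emph{Step 2: two cobordisms with parameters.} Let $(\lambda, \mu)$ be coordinates on $\Ab^{2N}$, and put
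\begin{align*}
W &:= Z\Big(\sum \lambda_i \phi_i\Big) \hookrightarrow \Ab^{2N} \times Q, \\
W' &:= Z\Big(t_\infty \sum \lambda_i \phi_i + t_0 \big(z^{k-1} v + \sum \mu_i \phi_i\big)\Big) \hookrightarrow \Ab^{2N} \times \Pb^1 \times Q_0.
\end{align*}
In the second line, $t_0$ and $t_\infty$ are the coordinates of the displayed factor $\Pb^1$, and $v$ is regarded as a section of $K \otimes \xi$. Both $W$ and $W'$ are projective and quasi-smooth over $\Ab^{2N} \times \Pb^1 \times X$, of the same relative virtual dimension as $V \to X$. Moreover $W_0 \simeq W'_0$.

We claim that $\Ab^{2N} \times V$ is open and closed in $W'_\infty$. On $Q_0$, each $\phi_i = (\kappa v_j^{l-1} w) v_j$ is the image of $v$ under a map of bundles $K \otimes \xi \to K \otimes \xi^k$. This map vanishes at the points of $V$, because $l \geq 2$. Hence
$$z^{k-1} v + \sum \mu_i \phi_i = \Psi(v)$$
for a map of bundles $\Psi$ which equals multiplication by $z^{k-1}$ at the points of $\Ab^{2N} \times V$. So $\Psi$ is invertible on an open neighbourhood of this closed set. On that neighbourhood, $W'_\infty \simeq Z(v) \simeq \Ab^{2N} \times V$ as derived schemes, which proves the claim.

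\emph{Step 3: choosing the parameters.} For each $Y$, apply Lemma \ref{BadLocusLem} to the sections defining $W$ and $W'$, on the truncations of $Q \setminus V$ and $\Pb^1 \times (Q_0 \setminus V)$ respectively, with base $\Pb^1 \times Y$. Its hypotheses hold by Lemma \ref{QLem} and Step 1, since $t_0$ and $t_\infty$ do not vanish simultaneously. Let $\Delta \subset \Ab^{2N}_A$ be the union of the resulting closed sets. By the choice of $q$, we have $\dim \Delta < 2N$.

Let $\Lambda$ be a finite disjoint union of grids that miss $\Delta$. Pull $W$ and $W'$ back to $\Lambda$, and regard the results as cobordisms over $X$. Outside the preimage of $V \subset Q$, their fibres over $\Pb^1 \times Y$ have dimension at most $d^+$. Inside it, the fibres have dimension at most $\dim V_y$. We obtain a chain
\begin{equation}\label{GridChainEq}
(\Lambda \times V) \sqcup V^-_\Lambda \leadsto V^+_\Lambda
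\end{equation}
with the first property in the statement. Here $V^+_\Lambda$ comes from $W_\infty$, and $V^-_\Lambda$ comes from the complement of $\Ab^{2N} \times V$ in $W'_\infty$. Both are good, because they lie over $Q \setminus V$.

By Lemma \ref{GridLem} with $\ell = 2$ and $\ell = 3$, there are two such unions with $\deg \Lambda = \deg \Lambda' + 1$. The same lemma joins $\Spec(\Zb) \sqcup \Lambda'$ to $\Lambda$ by finite syntomic cobordisms. Multiply these by $V$, and combine them with (\ref{GridChainEq}) and with constant cobordisms:
\begin{align*}
V \sqcup V^+_{\Lambda'} \sqcup V^-_\Lambda
&\leadsto V \sqcup (\Lambda' \times V) \sqcup V^-_{\Lambda'} \sqcup V^-_\Lambda \\
&\leadsto (\Lambda \times V) \sqcup V^-_\Lambda \sqcup V^-_{\Lambda'} \\
&\leadsto V^+_\Lambda \sqcup V^-_{\Lambda'}.
\end{align*}
This is a chain with the first property, for $V^- := V^+_{\Lambda'} \sqcup V^-_\Lambda$ and $V^+ := V^+_\Lambda \sqcup V^-_{\Lambda'}$.

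\emph{Step 4: polarizations.} Every cobordism in this chain is finite over $\Pb^1 \times Q$, and all the identifications are equivalences over $Q$. The summand $V$ at the start maps to $Q$ by the inclusion. So it is enough to extend $L_j$ to a line bundle on $Q$ that is ample relative to $X$.

Pull back to $Q$ the chosen extension of $L_j$ to $B$. By Lemma \ref{QLem}, a geometric fibre of the proper morphism $Q \to \Pb^M \times X$ is either finite, or has the same reduced scheme as a geometric fibre of $V \to X$. So $L_j$ is ample on these fibres, and hence relatively ample for this morphism. It follows that $L_j \otimes \xi^a$ is ample relative to $X$ for large $a$ (\cite{EGA} III 4.7.1 and II 4.6.13). Its restriction to $V$ is $L_j$, because $\xi\vert_V$ is trivial.
\end{proof}

\subsection{Proof of the moving theorem}\label{ProofMoveSect}

Let $\Gamma$ be the group of good cycles on $X$, of the fixed dimension, modulo good cobordisms.

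\begin{lem}\label{RelationLem}
If two good cycles $V$ and $V'$ are the ends of a polarized chain, then $[V] = [V']$ in $\Gamma$.
\end{lem}
\begin{proof}
By Lemma \ref{GlueLem}, the chain glues to a cycle $W$ on $C \times X$. Its fibres over the two end points $c$ and $c'$ of $C$ are $V$ and $V'$. Apply Proposition \ref{MoveProp} to $W$, with respect to the syntomic morphisms $C \times X \to C \times Y$. We obtain good cycles $W^\pm$ on $C \times X$, and a chain from $W \sqcup W^-$ to $W^+$.

Restrict this chain to $\{c\} \times X$. Since $V$ is good, the first property in the proposition says that the restricted cobordisms are good. Hence $[V] = [W^+_c] - [W^-_c]$ in $\Gamma$, and likewise $[V'] = [W^+_{c'}] - [W^-_{c'}]$. Finally, the restrictions of $W^\pm$ to the components of $C$ are good cobordisms, so $[W^\pm_c] = [W^\pm_{c'}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MovingThm}]
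Both groups decompose according to the connected components of $X$ and the dimension of the cycles. So it is enough to construct an inverse to the map from $\Gamma$ to the corresponding graded piece of $\Omega^*_\fib(X)$.

Write $(V,L) \approx (V',L')$ if the two polarized cycles are the ends of a polarized chain. This is an equivalence relation compatible with disjoint unions, since chains can be reversed, concatenated and lengthened by constant cobordisms. Given $(V,L)$, Proposition \ref{MoveProp} provides good polarized cycles $V^\pm$ with $(V,L) \sqcup V^- \approx V^+$. Put
$$\Phi(V,L) := [V^+] - [V^-] \in \Gamma.$$
If $U^\pm$ is another choice, then
$$V^+ \sqcup U^- \approx (V,L) \sqcup V^- \sqcup U^- \approx U^+ \sqcup V^-.$$
So $\Phi(V,L)$ is well defined by Lemma \ref{RelationLem}. It is additive, and it depends only on the class of $(V,L)$ under $\approx$.

By the second property in Proposition \ref{MoveProp}, the same cycles $V^\pm$ can be used for any two polarizations of $V$. Hence $\Phi(V) := \Phi(V,L)$ is independent of $L$. Every cobordism $W$ has a polarization, so $\Phi(W_0) = \Phi(W_\infty)$. Thus $\Phi$ is defined on $\Omega^*_\fib(X)$.

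If $V$ is good, we may take $V^+ = V$ and $V^- = \emptyset$, so $\Phi(V) = [V]$. For any $V$, the image of $\Phi(V)$ in $\Omega^*_\fib(X)$ is $[V^+] - [V^-] = [V]$. So $\Phi$ is the desired inverse.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{ComparisonSect}

The moving theorem concerns the relations $[W_0] = [W_\infty]$ only. To apply it to algebraic cobordism, we must check that these relations imply (\ref{DPEq}) and (\ref{SNCEq}). This is done in Sections \ref{DPSect} and \ref{SNCSect}, for all morphisms $X \to Y$.

\subsection{Double point relations}\label{DPSect}

For a vector bundle $E$ on $X$, let $e(E) := [Z(s)] \in \Omega^*_\fib(X)$, where $s$ is any section. Two sections $s$ and $s'$ give the same class, by the cobordism $Z(t_\infty s + t_0 s')$. These classes are natural, and they satisfy $e(E \oplus E') = e(E)e(E')$ and $e(\Oc) = 0$. If $E$ has rank two, with projective bundle $\pi: \Pb(E) \to X$, put
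$$c(E) := \pi_!\Big(e\big(\det E \otimes \Oc(2)\big)\, e\big(\Oc(-1)\big)\Big).$$
This imitates the Becker--Gottlieb transfer, since $\det E \otimes \Oc(2)$ is the relative tangent bundle.

\begin{lem}\label{WhitneyLem}
If $L \to E \to M$ is an extension of line bundles, then $e(E) = e(L)e(M)$ and $c(E) = e(L) + e(M)$.
\end{lem}
\begin{proof}
Multiplying the extension class by $t_0$ gives an extension of $M$ by $L \otimes \Oc_{\Pb^1}(1)$ on $\Pb^1 \times X$, with fibres $L \oplus M$ and $E$. A class in $\Omega^*_\fib(\Pb^1 \times X)$ has the same restriction to $0$ and to $\infty$. So we may assume that $E = L \oplus M$, and then the first formula is clear.

The product of the two tautological sections of $L(1)$ and $M(1)$ is a section of $\det E \otimes \Oc(2)$, with vanishing locus $\Pb(L) \sqcup \Pb(M)$. On these components $\Oc(-1)$ restricts to $L$ and $M$ respectively, which gives the second formula.
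\end{proof}

For a line bundle $L$, write $p(L) := [\Pb(L \oplus \Oc) \to X]$. Note that $p(L) = p(L^\vee)$.

\begin{lem}\label{EulerLem}
Let $L$ and $M$ be line bundles on $X$, and let $\pi: \Pb(L \oplus \Oc) \to X$ be the projection. Then in $\Omega^*_\fib(X)$ we have
\begin{align}
\pi_!\, e\big(L^\vee(-1)\big) &= e(L^\vee)p(L) - 1, \label{FirstEulerEq} \\
e(L)\, \pi_!\, e\big(M(-1)\big) &= e(M) + \big(e(L)p(L) - 1\big)\, e(L \otimes M). \label{SecondEulerEq}
\end{align}
\end{lem}
\begin{proof}
Put $x := e(L)$, $a := e(L(1))$ and $b := e(\Oc(1))$. Let $\bar x$, $\bar a$ and $\bar b$ be the classes of the dual line bundles, and let $p := p(L)$. The class $a$ is that of the section $\Pb(\Oc)$, on which $\Oc(-1)$ is trivial. The class $b$ is that of the disjoint section $\Pb(L)$, on which $\Oc(-1) \simeq L$. In particular $ab = 0$.

Apply Lemma \ref{WhitneyLem} to the sequence $\Oc(-1) \to L \oplus \Oc \to L(1)$, to its dual, and to the twist of its dual by $\Oc(-1)$. This gives
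$$x = a + \bar b, \qquad \bar x = \bar a + b, \qquad \bar a \bar b = 0.$$
Hence $x \bar x = a \bar a + b \bar b = a \bar x + b x$. Applying $\pi_!$, we get $x \bar x p = \bar x + x$, that is,
$$e(L^\vee) = e(L)\big(e(L^\vee)p(L) - 1\big).$$
This identity holds for every line bundle on every object of $\Cc_A$. Apply it to $L(1)$ and to $\Oc(1)$, and restrict the second factor to the corresponding section:
$$\bar a = a(\bar x p - 1), \qquad \bar b = b(xp - 1).$$
The first equation pushes forward to (\ref{FirstEulerEq}). The second gives $x = a + b(xp-1)$. Multiplying this by $e(M(-1))$ and pushing forward gives (\ref{SecondEulerEq}).
\end{proof}

\begin{prop}\label{DPProp}
The map $\Omega^*_\fib \to \PCob^*_A$ is an isomorphism.
\end{prop}
\begin{proof}
Let $W$ be a cobordism for $X \to Y$ with $W_\infty = D_1 + D_2$. Apply Lemma \ref{EulerLem} on $W$, with $L = \Oc(D_1)$ and $M = \Oc(D_2)$. By the projection formula, the product of a class with $e(L)$ depends only on its restriction to $D_1$. There $L \otimes M \simeq \Oc_{\Pb^1}(1)$ is trivial, so $M \simeq L^\vee$. Therefore $e(L)e(L \otimes M) = 0$, and by (\ref{FirstEulerEq}) the left side of (\ref{SecondEulerEq}) equals $e(L)(e(M)p(L) - 1)$. We obtain
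$$e(L \otimes M) = e(L) + e(M) - e(L)e(M)p(L) \in \Omega^*_\fib(W).$$
Since $e(L \otimes M) = [W_0]$, multiplying by $\theta(W/Y)$ and pushing forward to $X$ gives (\ref{DPEq}).
\end{proof}

\subsection{Snc relations}\label{SNCSect}

We now work in $\PCob^*_A$. Write its formal group law as $F(x,y) = y + x \bar F(x,y)$.

\begin{lem}\label{SumLem}
Let $D'$ and $D''$ be virtual Cartier divisors on $X$, with line bundles $L$ and $M$. Let $\iota'$ and $\iota''$ be their inclusions into $D := D' + D''$. Then in $\PCob^*_A(D \to X)$ we have
$$\theta(D/X) = \iota''_* \theta(D''/X) + \iota'_*\Big(\bar F\big(c_1(L), c_1(M)\big) \bullet \theta(D'/X)\Big).$$
\end{lem}
\begin{proof}
Suppose first that $D'$ and $D''$ are the axes in $X = \Ab^2_\Zb$. Blow up $\Pb^1 \times X$ along $\{\infty\} \times D'$. The fibre over $\infty$ becomes the sum of a copy $\tilde X$ of $X$ and the exceptional divisor $\mathcal{E} = \Pb_{D'}(L \oplus \Oc)$. Let $W$ be the effective Cartier divisor obtained by subtracting $\mathcal{E}$ from the total transform of $\Pb^1 \times D$. It is projective over $\Pb^1 \times D$ and quasi-smooth over $\Pb^1 \times X$, and $W_0 = D$.

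The fibre $W_\infty$ is the sum of two divisors. The first is $W \cap \tilde X = D''$. The second is $W \cap \mathcal{E}$, the vanishing locus on $\mathcal{E}$ of a section of $L \otimes M(1)$. They meet in $D' \cap D''$, where $\Oc(\mathcal{E})$ restricts to $L$. All these intersections are classical schemes. So the map from $W \cap \mathcal{E}$ to $D$ is the composition $W \cap \mathcal{E} \to \mathcal{E} \to D' \to D$, and the map from $W \cap \tilde X$ is $\iota''$.

The construction is $\Gb_m^2$-equivariant. In the general case we can therefore pull it back, together with these factorizations, along the morphism $X \to [\Ab^2/\Gb_m^2]$ classifying $D'$ and $D''$. The relation (\ref{DPEq}) then gives the stated formula, with the class
$$u(L,M) := \pi_!\, c_1\big(L \otimes M(1)\big) - c_1(M)p(L)$$
in place of $\bar F(c_1(L), c_1(M))$. Here $\pi$ is the projection of $\Pb(L \oplus \Oc)$.

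Let $\delta(L,M) \in \PCob^*_A(X)$ be the difference of these two classes. It is natural in $(X,L,M)$. Take for $D'$ and $D''$ the vanishing loci of the zero sections, and push the formula just proved forward to $X$. This gives $c_1(L \otimes M) = c_1(M) + c_1(L)u(L,M)$. Hence $c_1(L)\delta(L,M) = 0$ for all $X$, $L$ and $M$. Apply this to the pair $(L(1), M)$ on $\Pb(L \oplus \Oc)$. The class $c_1(L(1))$ is that of a section on which $L(1)$ restricts to $L$. Pushing forward along $\pi$ therefore gives $\delta(L,M) = 0$.
\end{proof}

\begin{prop}\label{SNCProp}
The map $\PCob^*_A \to \Omega^*_A$ is an isomorphism.
\end{prop}
\begin{proof}
Let $D = \sum n_i D_i$ be an snc divisor on $W$. For $i \in I$, the class of $D_I$ in $\PCob^*_A(D_i)$ is the product of the classes $c_1(\Oc(D_j))$ with $j \in I \setminus \{i\}$. So (\ref{ThetaEq}) gives, for every power series $g$,
\begin{equation}\label{ThetaLinearEq}
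\Theta(x_i g) = \iota^{\{i\}}_*\Big(g\big(c_1(\Oc(D_1)), \dots, c_1(\Oc(D_r))\big) \bullet \theta(D_i/W)\Big).
\end{equation}
For $0 \leq m_i \leq n_i$, put $D'' := \sum m_i D_i$ and $f := [m_1]_F x_1 +_F \cdots +_F [m_r]_F x_r$. We claim that the pushforward of $\theta(D''/W)$ to $D$ is $\Theta(f)$. This is clear if all the $m_i$ vanish. Raising $m_i$ by one replaces $f$ by $f + x_i \bar F(x_i, f)$. So the claim follows by induction from Lemma \ref{SumLem} and (\ref{ThetaLinearEq}). Taking $m_i = n_i$ and multiplying by $\theta(W/A)$ shows that (\ref{SNCEq}) already holds in $\PCob^*_A$.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The last three maps are isomorphisms by Proposition \ref{DPProp}, Proposition \ref{SNCProp} and \cite{An1} Theorem 1.1.

Under either hypothesis, $X \to Y$ is syntomic, and a morphism $V \to X$ in $\Cc_A$ is quasi-smooth if and only if $V \to Y$ is. In the smooth case this follows from the cofibre sequence $\Lb_{X/Y}\vert_V \to \Lb_{V/Y} \to \Lb_{V/X}$. In the regular case, both conditions say that $V$ is a derived complete intersection scheme (\cite{An4} Proposition 2.28; see also \cite{An5} Section 2.1). The same applies to $\Pb^1 \times X \to \Pb^1 \times Y$. So the cycles and cobordisms for $X \to Y$ are those for the identity of $X$, up to a shift of degrees on each component of $X$.

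Theorem \ref{MovingThm}, applied to the single morphism $X \to Y$, now shows that the first map is an isomorphism. Applied to $X \to Y$ together with the identity of $X$, it gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
By Lemma \ref{FlatLem}, the equidimensional cycles on $X$ are the flat ones if $d \geq 0$. They are the finite ones if $d \leq 0$. They generate $d\Omega^{-d}_A(X)$ by Theorem \ref{MainThm}, and the stated condition clearly implies $[V] = [V']$.

Conversely, suppose that $[V] = [V']$. Equidimensional cobordisms can be added and reversed, and the monoid of equidimensional cycles is free on the connected ones. So Theorem \ref{MainThm} gives an equidimensional cobordism $W$ with $V \sqcup W_\infty \simeq V' \sqcup W_0$. Put $T := W_\infty$. Then $W \sqcup (\Pb^1 \times V')$ has fibres $V \sqcup T$ and $V' \sqcup T$.
\end{proof}

\section{A note on singular morphisms}\label{ExampleSect}

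We close by showing that the hypothesis on $X \to Y$ in Theorem \ref{MainThm} cannot be dropped. The obstruction is that finite flat lci algebras are locally self-dual.

\begin{proof}[Proof of Proposition \ref{ExampleProp}]
Let $X \subset \Ab^4_\Cb$ be the cone $xy = uv$, and map it to $Y = \Ab^3_\Cb$ by $(x+y,u,v)$. This morphism is finite flat lci of degree two, since $X$ is given over $Y$ by a monic quadratic equation in $x$. Let $U \subset X$ be the complement of the vertex, and let $R$ be the local ring at the vertex. The group $\Pic(U)$ is infinite cyclic, generated by the plane $\Pi = \{x = u = 0\}$, and it maps isomorphically to the class group of $R$ (\cite{Ha} II, Exercises 6.3 and 6.5).

A cycle $f: V \to X$ for $X \to Y$ is quasi-smooth over $\Cb$. So the derived pushforward $f_*\Oc_V$ is bounded and coherent, and it is perfect on $U$. The rule $[V] \mapsto \det(f_*\Oc_V\vert_U)$ defines a homomorphism
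$$\det: d\Omega^0_\Cb(X \to Y) \cong \Omega^0_\fib(X \to Y) \to \Pic(U).$$
Indeed, pushforward commutes with derived base change, and a line bundle on $\Pb^1 \times U$ has isomorphic restrictions to $0$ and $\infty$. The smooth threefold $\Pb^1 \times \Pi$, mapping to $X$ through $\Pi$, is a cycle of dimension $0$ for $X \to Y$. Its image under $\det$ is the generator.

Now let $V$ be an equidimensional cycle of dimension $0$, so that $V \to Y$ is finite flat lci. Let $R_0$ be the local ring of $Y$ at the origin. The vertex is the only point of $X$ above the origin. So both $R$ and the stalk $S$ of $f_*\Oc_V$ at the vertex are finite flat lci $R_0$-algebras. Their dualizing modules are invertible, and hence free, because the rings are semilocal. It follows that
$$\Hom_R(S,R) \cong \Hom_{R_0}(S,R_0) \cong S$$
as $R$-modules. Being free over $R_0$, the module $S$ is maximal Cohen--Macaulay over $R$ (or zero). It is therefore a self-dual vector bundle on the punctured spectrum of $R$. So $\det[V]$ is killed by $2$, and hence is zero. We conclude that $[\Pb^1 \times \Pi]$ is not in the image of $\Omega^0_\eq(X \to Y)$.
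\end{proof}

\begin{rem}
The same invariant shows that ``flat'' cannot be replaced by ``smooth'' in Corollary \ref{MainCor}. Every finite étale cover of $\Pb^1_\Cb$ is trivial, whereas a branched double cover $f: V \to \Pb^1_\Cb$ has nontrivial $\det f_*\Oc_V$.
\end{rem}

\begin{thebibliography}{EHKSY}

\bibitem[An1]{An1} T. Annala, \emph{Precobordism and cobordism}, arXiv:2006.11723.

\bibitem[An2]{An2} T. Annala, \emph{Bivariant derived algebraic cobordism}, J. Algebraic Geom. 30 (2021).

\bibitem[An3]{An3} T. Annala, \emph{Chern classes in precobordism theories}, J. Eur. Math. Soc. 25 (2023).

\bibitem[An4]{An4} T. Annala, \emph{Base independent algebraic cobordism}, arXiv:2012.08814.

\bibitem[An5]{An5} T. Annala, \emph{Algebraic Spivak's theorem and applications}, arXiv:2101.04162.

\bibitem[An6]{An6} T. Annala, \emph{Derived algebraic cobordism}, Ph.D. thesis, University of British Columbia, 2022, arXiv:2203.12096.

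\bibitem[AY]{AY} T. Annala and S. Yokura, \emph{Bivariant algebraic cobordism with bundles}, Algebr. Geom. 10 (2023).

\bibitem[Bu]{Bu} J. Buchanan, \emph{Algebraic cobordism and the Lazard ring}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonné, \emph{Éléments de géométrie algébrique II--IV}, Publ. Math. IHÉS, 1961--1967.

\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020), arXiv:1908.02162.

\bibitem[FL]{FL} E. M. Friedlander and H. B. Lawson, \emph{Moving algebraic cycles of bounded degree}, Invent. Math. 132 (1998).

\bibitem[FV]{FV} E. M. Friedlander and V. Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton, 2000.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

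\bibitem[Hu]{Hu} C. Huang, \emph{Smoothing low-dimensional cycles in algebraic cobordism}, arXiv:2605.04347.

\bibitem[KR]{KR} A. A. Khan and D. Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[KV]{KV} J. Kollár and C. Voisin, \emph{Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension}, Ann. of Math. 200 (2024), arXiv:2311.04714.

\bibitem[Le]{Le} M. Levine, \emph{Comparison of cobordism theories}, J. Algebra 322 (2009).

\bibitem[LM]{LM} M. Levine and F. Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[LP]{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).

\bibitem[LS]{LS} P. Lowrey and T. Schürg, \emph{Derived algebraic cobordism}, J. Inst. Math. Jussieu 15 (2016).

\bibitem[Lu]{Lu} J. Lurie, \emph{Spectral algebraic geometry}, 2018 version.

\end{thebibliography}

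\end{document}
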